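\documentclass[11pt]{article}
\usepackage[a4paper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url,cite}

\def\field{\mathbb{F}}
\def\Lat{\mathcal{L}}
\newcommand*{\lon}{\mskip1mu{:}\mskip1mu}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title{Secret Sharing beyond Common Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The common information property underlies most known linear rank inequalities,
and it gives tight bounds on linear secret sharing for many access structures.
Arbitrary random variables do not have that property.
We show that secret sharing schemes can gain a lot from its failure.
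We present an explicit access structure on $n$ players that admits a perfect scheme
with a one-bit secret and shares of $O(\log n)$ bits,
while every polymatroid with the common information property
has information ratio $\Omega(\sqrt n)$ for it.
The lower bound applies to all linear and homomorphic schemes, for secrets of any length.
For an iterated version of the structure, the two values are $n^{o(1)}$ and $n^{1-o(1)}$.

\noindent
\textbf{Key words.}
Secret sharing, Non-linear schemes, Common information, Linear rank inequalities, Modular lattices.
\end{abstract}

\section{Introduction}

The terminology used in this introduction is explained in Section~\ref{sec:prelim}.
Background on secret sharing can be found in the survey~\cite{Bei11},
and background on the method of common information in~\cite{BBFP21,FKMP20}.

\subsection{Linear and Non-Linear Secret Sharing}

Much more is known about the limits of linear secret sharing schemes than about those of general ones.
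Beimel, G\'al, and Paterson~\cite{BGP97} obtained polynomial lower bounds for linear schemes,
which were followed by superpolynomial~\cite{BGW99,GaPu03} and exponential~\cite{PiRo18} ones.
Bounds of this kind remain valid for long secrets~\cite{BBPT14}.
For general schemes on $n$ players, Csirmaz~\cite{Csi97} proved that the information ratio
can be $\Omega(n/\log n)$, and Williamson~\cite{Wil26} improved this to $\Omega(n)$,
the most that Shannon inequalities can give.
It is natural to ask which of the arguments for linear schemes
reflect a limitation of all schemes.

Some of them do not.
Beimel and Weinreb~\cite{BeWe05} separated non-linear from linear schemes
by combining two schemes over fields of different characteristics.
The corresponding lower bound depends on the characteristic.
Liu, Vaikuntanathan, and Wee~\cite{LVW17} beat the linear bounds obtained by counting,
and their protocols have recently been improved to quasipolynomial size~\cite{PSM26}.
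Those gains concern short secrets.
For forbidden graphs, where they first appeared,
linear schemes have constant information ratio when the secret is long enough~\cite{ApAr18}.
Neither separation addresses the lower bounds that hold
in every characteristic and for secrets of every length.

\subsection{Common Information}

The main source of such bounds is the fact that two vector subspaces have an intersection.
In terms of entropies, the mutual information of two linear random variables
is carried by a third variable that is a function of each of them.
Most known linear rank inequalities follow from this \emph{common information} property~\cite{DFZ09}.
It is not restricted to vector spaces.
It also holds for the random variables defined by normal subgroups of a finite group,
a strictly larger class than the abelian one~\cite{Kha26},
and hence for homomorphic secret sharing schemes~\cite{KKP21}.
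It fails for general random variables~\cite{GaKo73}.

Farr\`as, Kaced, Mart\'in, and Padr\'o~\cite{FKMP20} turned this property into a linear programming method.
They also introduced a companion method, based on the Ahlswede--K\"orner lemma,
that is valid for all schemes.
Bamiloshin, Ben-Efraim, Farr\`as, and Padr\'o~\cite{BBFP21} applied both to matroid ports,
and the second one gave weaker results.
For the ports of the $39$ matroids on eight points that violate Ingleton inequality,
they obtained $4/3$ from common information and $9/8$ as a common bound for general schemes.
For the tic-tac-toe matroid they obtained $6/5$ from common information
and no non-trivial general bound.

Such a discrepancy could be a weakness of the known information inequalities,
or it could be caused by non-linear schemes that are really better.
The expansions of Mat\'u\v{s}~\cite{Mat07} yield almost entropic matroids that violate Ingleton inequality,
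so some constant gap exists if almost entropic polymatroids are allowed in place of schemes.
To the best of our knowledge, no unbounded gap has been reported.

\subsection{Our Results}

We prove that the gap can be almost linear in the number of players.

First, we introduce the \emph{cross structure} $\Gamma_N$, whose $n=N^2+2N$ players
are the rows, the columns, and the cells of a square array.
By Theorem~\ref{st:main1}, it admits a perfect scheme with a one-bit secret and shares of $O(\log n)$ bits,
while common information gives the lower bound $N/2-1=\Omega(\sqrt n)$ on the information ratio.
It suffices to use one common information at a time,
and the bound is tight for linear schemes up to a constant factor.
The scheme is explicit, and both sharing and reconstruction take polynomial time.

Second, we prove in Proposition~\ref{st:amplify} that,
in the presence of common information,
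the cross structure multiplies the cost of any access structure that is substituted for its rows and columns.
As a consequence, we obtain in Theorem~\ref{st:main2} access structures with
shares of $n^{o(1)}$ bits for which common information gives the bound $n^{1-o(1)}$.
No information inequality, known or undiscovered, can bring the general method of~\cite{FKMP20}
close to the one for linear schemes on these examples.

In our scheme, every row and every column holds a random label.
The relevant forbidden sets miss one row and one column,
and their shares are compatible with exchanging the two missing labels.
That exchange changes the secret.
The use of such an ambiguity is inspired by an example of Kaced and Romashchenko~\cite{KaRo13},
in which a line and a parabola determine their two intersection points but not the order of those points.
The fraction $x/(x+y)$ that detects the exchange is the one in
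Berlekamp's analog of the discriminant in characteristic two~\cite{Ber76}.
Our lower bounds recast, in terms of common information only,
the critical family argument of~\cite{BGP97} and the rank argument of~\cite{GaPu03}.

We do not prove new lower bounds for general schemes,
and we could not determine whether the gap can be superpolynomial in the number of players.

\section{Preliminaries}
\label{sec:prelim}

We put $[N]=\{1,\ldots,N\}$, and logarithms are in base $2$.
Unions of sets of players are written by juxtaposition,
and an element is identified with the corresponding singleton.

\subsection{Polymatroids and Common Information}

A \emph{polymatroid} is a pair $(Q,f)$, where $Q$ is a finite set and
$f$ is a monotone and submodular real function on the subsets of $Q$ with $f(\emptyset)=0$.
We write
\[
f(Y|W)=f(YW)-f(W),\qquad f(Y\lon Z|W)=f(Y|W)-f(Y|ZW),
\]
and we omit $W$ if it is empty.
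These quantities are non-negative and satisfy the usual chain rules.
We say that $Z$ is \emph{determined} by $Y$ if $f(Z|Y)=0$.
If $Z$ is determined by $Y$ and also by $Y'$, then, for every $W$,
\begin{equation}
\label{eq:both}
f(Z|W)\le f(YZ\lon Y'Z|W)=f(Y\lon Y'|W).
\end{equation}
The next definition is taken from~\cite{BBFP21}.

\begin{definition}
An element $x_o$ is a \emph{common information} for the pair of sets $(A,B)$
if it is determined by $A$, it is determined by $B$, and $f(x_o)=f(A\lon B)$.
Every polymatroid is $0$-CI-compliant.
For $k\ge1$, a polymatroid $(Q,f)$ is \emph{$k$-CI-compliant} if, for all $A,B\subseteq Q$,
it has a $(k-1)$-CI-compliant extension $(Qx_o,f)$ in which $x_o$ is a common information for $(A,B)$.
It is \emph{CI-compliant} if it is $k$-CI-compliant for every $k$.
\end{definition}

Observe that a common information $x_o$ for $(A,B)$ satisfies
\begin{equation}
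\label{eq:ci}
f(A\lon B|x_o)=f(A\lon B)-f(x_o)=0.
\end{equation}

Let $(G_x)_{x\in Q}$ be normal subgroups of a finite group $G$, and put $G_X=\bigcap_{x\in X}G_x$.
Then $f(X)=\log[G:G_X]$ is the joint entropy of the cosets $(gG_x)_{x\in X}$ of a uniformly random $g\in G$.
The normal subgroup $G_AG_B$ provides a common information for $(A,B)$,
and the resulting extension is of the same kind.
Therefore, these polymatroids are CI-compliant.
We call them \emph{homomorphic}.
The \emph{linear} ones are those defined by subspaces of a vector space over a finite field.

\subsection{Secret Sharing}

An \emph{access structure} $\Gamma$ on a finite set $P$ of \emph{players}
divides the subsets of $P$ into \emph{qualified} and \emph{forbidden} sets.
Supersets of qualified sets are qualified, $P$ is qualified, and the empty set is forbidden.
A polymatroid $(Pp_o,f)$ with $f(p_o)>0$ \emph{realizes} $\Gamma$ if
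$f(p_o|X)=0$ for every qualified set $X$ and $f(p_o|X)=f(p_o)$ for every forbidden set $X$.
Its \emph{information ratio} is $\max_{x\in P}f(x)/f(p_o)$.
A \emph{perfect secret sharing scheme} for $\Gamma$ is a family of random variables,
the secret and the shares, whose joint entropies form a polymatroid realizing $\Gamma$.

We consider the infimum of the information ratio over four classes of polymatroids realizing $\Gamma$.
\begin{itemize}
\item $\sigma(\Gamma)$ is the infimum over all perfect schemes.
\item $\lambda(\Gamma)$ is the infimum over linear schemes, for all finite fields and all secret lengths.
\item $\gamma(\Gamma)$ is the infimum over CI-compliant polymatroids.
\item $\gamma_1(\Gamma)$ is the infimum over $1$-CI-compliant polymatroids.
\end{itemize}
In addition, $\beta(\Gamma)$ is the least $\ell$ such that $\Gamma$ admits a perfect scheme
whose secret is a uniform bit and whose shares are strings of at most $\ell$ bits.
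In such a scheme, the shares of a qualified set determine the secret,
and those of a forbidden set have the same distribution for both values of the secret.
Clearly,
\[
\gamma_1(\Gamma)\le\gamma(\Gamma)\le\lambda(\Gamma)
\qquad\text{and}\qquad
\sigma(\Gamma)\le\beta(\Gamma).
\]

We use the following result of Benaloh and Leichter~\cite{BeLe88}.
If the qualified sets are those accepted by a formula with AND and OR gates,
then there is a linear scheme over $\field_2$ with a one-bit secret
in which each player receives one bit for each of its occurrences in the formula.

\section{How to Share a Secret without Common Information}
\label{sec:scheme}

\subsection{The Cross Structures}

Fix $N\ge2$. The players are the \emph{rows} $r_1,\ldots,r_N$, the \emph{columns} $c_1,\ldots,c_N$,
and the \emph{cells} $e_{kl}$ with $k,l\in[N]$.
Rows and columns are also called \emph{lines}.
For $i,j\in\{0,1,\ldots,N\}$, put
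\[
B_{ij}=\{r_k : k\ne i\}\cup\{c_l : l\ne j\}\cup\{e_{kl} : k=i \text{ or } l=j\}.
\]
The index $0$ does not correspond to any line.

\begin{definition}
The \emph{cross structure} $\Gamma_N$ is the access structure
whose forbidden sets are the subsets of the sets $B_{ij}$.
\end{definition}

That is, a set is forbidden if its cells can be covered by at most one row and at most one column,
neither of which belongs to the set.
Every \emph{triple} $\{r_k,c_l,e_{kl}\}$ is a minimal qualified set.
We deal separately with the qualified sets that contain a triple and with those that do not.
Only the first part of the construction is non-linear.

\subsection{Hiding a Bit in a Transposition}

Let $\field$ be the field with $2^d$ elements, where $d=\lceil\log(2N)\rceil$.
For $t\in\field$ and for distinct $x,y\in\field$, consider the vectors in $\field^3$
\[
\varepsilon=(0,1,0),\qquad v(t)=(1,t,t^2),\qquad K(x,y)=\frac{1}{x+y}\,(1,x,xy).
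\]

\begin{lemma}
\label{st:identity}
If $x\ne y$, then $v(x)$, $v(y)$, and $\varepsilon$ are linearly independent, and
\begin{align}
K(x,y)&=\frac{v(y)}{x+y}+(0,1,y),\label{eq:K1}\\
K(x,y)&=\frac{v(x)}{x+y}+(0,0,x),\label{eq:K2}\\
K(x,y)+K(y,x)&=\varepsilon.\label{eq:K3}
\end{align}
\end{lemma}

\begin{proof}
Since the characteristic is $2$, the determinant of the three vectors is $(x+y)^2\ne0$.
The identities are checked by multiplying them by $x+y$.
\end{proof}

\begin{proposition}
\label{st:gadget}
A bit can be shared among the players of $\Gamma_N$, with shares of at most $4d$ bits,
in such a way that every triple recovers it and no set $B_{ij}$ obtains any information about it.
\end{proposition}

\begin{proof}
Let $s\in\field_2\subseteq\field$ be the secret.
The dealer chooses, uniformly and independently,
\begin{itemize}
\item a sequence of $2N$ distinct \emph{labels} $x_1,\ldots,x_N,y_1,\ldots,y_N\in\field$,
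\item scalars $\mu_1,\ldots,\mu_N,\nu_1,\ldots,\nu_N\in\field$, and
\item vectors $a_1,\ldots,a_N,b_1,\ldots,b_N\in\field^3$.
\end{itemize}
Let $\Omega$ be the set of possible choices.
The row $r_k$ receives $(x_k,a_k)$, the column $c_l$ receives $(y_l,b_l)$, and the cell $e_{kl}$ receives
\begin{equation}
\label{eq:cell}
\Phi_{kl}=K(x_k,y_l)+\mu_k v(x_k)+\nu_l v(y_l)+a_k+b_l+s\varepsilon .
\end{equation}
The triple $\{r_k,c_l,e_{kl}\}$ can compute $\mu_kv(x_k)+\nu_lv(y_l)+s\varepsilon$,
and hence it obtains $s$ by Lemma~\ref{st:identity}.

To prove privacy for $B_{ij}$, it is enough to give a permutation of $\Omega$ that,
together with the change $s\mapsto s+1$, preserves all the shares of $B_{ij}$.
The set $B_{00}$ contains no cell, so the identity works for it.
For $B_{i0}$ with $i\ge1$ we add $\varepsilon$ to $a_i$,
and for $B_{0j}$ with $j\ge1$ we add $\varepsilon$ to $b_j$.

Suppose now that $i,j\ge1$, and put $\xi=x_i$ and $\eta=y_j$.
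For a label $t$ other than $\xi$ and $\eta$, put
\[
D(t)=\frac1{\xi+t}+\frac1{\eta+t}.
\]
Consider the map that exchanges the values of $x_i$ and $y_j$ and makes the following changes:
\begin{align*}
\mu_k&\mapsto\mu_k+D(x_k)\quad\text{for } k\ne i, &
a_i&\mapsto a_i+\mu_i\bigl(v(\xi)+v(\eta)\bigr)+\varepsilon,\\
\nu_l&\mapsto\nu_l+D(y_l)\quad\text{for } l\ne j, &
b_j&\mapsto b_j+\nu_j\bigl(v(\xi)+v(\eta)\bigr)+\varepsilon.
\end{align*}
Everything else, including $\mu_i$ and $\nu_j$, is left unchanged.
The labels remain distinct, and the increments are symmetric in $\xi$ and $\eta$.
Therefore, this map is an involution of $\Omega$.
It preserves the shares of all lines other than $r_i$ and $c_j$.
It remains to check the cells in the row $i$ and in the column $j$.
Observe that each of the vectors
\[
\mu_iv(x_i)+a_i,\qquad \nu_jv(y_j)+b_j,\qquad s\varepsilon
\]
changes by $\varepsilon$.

Consider $e_{il}$ with $l\ne j$.
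By~\eqref{eq:K1}, the first term in~\eqref{eq:cell} changes by
$K(\xi,y_l)+K(\eta,y_l)=D(y_l)v(y_l)$.
This cancels the change in $\nu_lv(y_l)$.
The remaining change is $\varepsilon+\varepsilon=0$.

Consider $e_{kj}$ with $k\ne i$.
By~\eqref{eq:K2}, the first term changes by $K(x_k,\eta)+K(x_k,\xi)=D(x_k)v(x_k)$.
This cancels the change in $\mu_kv(x_k)$, and the remaining change is again $\varepsilon+\varepsilon=0$.

Finally, for $e_{ij}$, the first term changes by $\varepsilon$ because of~\eqref{eq:K3},
and the three vectors displayed above contribute $3\varepsilon$.
The total change is $4\varepsilon=0$.
\end{proof}

The last case is the essential one.
Without the terms involving labels, a change of the secret could be absorbed by $a_i$ along the row
and by $b_j$ along the column, but the cell $e_{ij}$ would see both corrections.
Identity~\eqref{eq:K3} supplies a third correction that affects only that cell.

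\subsection{The Other Qualified Sets}

With a set $X$ of players we associate some \emph{clauses}
on two variables $I,J$ with values in $\{0,\ldots,N\}$.
Every cell $e_{kl}\in X$ contributes the clause ``$I=k$ or $J=l$''.
It also contributes the clause ``$J=l$'' if $r_k\in X$, and the clause ``$I=k$'' if $c_l\in X$.

\begin{lemma}
\label{st:clauses}
If $X\subseteq B_{ij}$, then $(i,j)$ satisfies all clauses of $X$.
If $X$ is qualified and contains no triple, then it has at most five clauses with no common solution.
\end{lemma}

\begin{proof}
The first statement follows from the definition of $B_{ij}$.
Suppose that $X$ contains no triple and that $(i,j)$ satisfies all its clauses.
Put $i'=0$ if $r_i$ is a member of $X$, and $i'=i$ otherwise. Define $j'$ in the same way from $c_j$.
Take $e_{kl}\in X$.
If $r_k\in X$, then $l=j$ and $c_l\notin X$, so $l=j'$.
Symmetrically, $k=i'$ if $c_l\in X$.
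If neither line is in $X$, then $k=i=i'$ or $l=j=j'$.
Hence $X\subseteq B_{i'j'}$.

Therefore, the clauses of a qualified set without triples have no common solution.
Choose one of them. It offers at most two alternatives.
Consider one of these, say $I=k$, and choose a clause that is violated by $(k,0)$.
If this second clause offers an alternative $J=l$, choose a third one that is violated by $(k,l)$.
These two clauses have no common solution with $I=k$.
An alternative of the form $J=l$ is excluded in the same way, so at most five clauses are used.
\end{proof}

\begin{proposition}
\label{st:formula}
There is a formula with AND and OR gates, with $O(\log N)$ occurrences of each player,
that rejects every forbidden set of $\Gamma_N$ and accepts every qualified set without triples.
\end{proposition}

\begin{proof}
We use color coding~\cite{AYZ95}.
There is a family of $O(\log N)$ maps $h\colon[N]\to[10]$ such that
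every set of at most ten indices is mapped injectively by one of them.
Indeed, a random map is injective on a given set of that size with probability at least $10!/10^{10}$,
and there are at most $N^{10}$ such non-empty sets.

Fix $h$ and put $h(0)=0$.
By applying $h$ to the indices in a clause we obtain a \emph{colored clause},
whose variables take values in $\{0,\ldots,10\}$.
There are $120$ possible colored clauses.
For each of them, a formula with at most one occurrence of each player
tests whether it arises from a clause of $X$.
For ``$I=\alpha$ or $J=\alpha'$'' and for ``$J=\alpha'$'', those formulas are, respectively,
\[
\bigvee_{h(k)=\alpha,\ h(l)=\alpha'}e_{kl}
\qquad\text{and}\qquad
\bigvee_{k\in[N]}\Bigl(r_k\wedge\bigvee_{h(l)=\alpha'}e_{kl}\Bigr),
\]
and the case ``$I=\alpha$'' is symmetric.
Let $F_h$ be the OR, over all unsatisfiable sets of at most five colored clauses,
of the AND of the corresponding formulas.
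The number of occurrences of a player in $F_h$ is bounded by an absolute constant.
We take the OR of all the formulas $F_h$.

If $X\subseteq B_{ij}$, then $(h(i),h(j))$ satisfies every colored clause arising from $X$, so $F_h$ rejects $X$.
If $X$ is qualified and has no triple, choose $h$ injective on the indices
that appear in the clauses given by Lemma~\ref{st:clauses}.
A common solution of the colored clauses would lift to a common solution of those clauses,
by using $0$ for any color that does not appear.
Hence $F_h$ accepts $X$.
\end{proof}

\begin{corollary}
\label{st:upper}
$\beta(\Gamma_N)=O(\log N)$ and $\lambda(\Gamma_N)\le N+O(\log N)$.
\end{corollary}

\begin{proof}
Share the same bit twice, with independent randomness,
by Proposition~\ref{st:gadget} and by the linear scheme for the formula in Proposition~\ref{st:formula}.
Every qualified set recovers the bit from one of the two sharings.
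The shares of a forbidden set have the same distribution for both values of the bit.
To obtain a linear scheme, replace the first sharing by
an independent additive sharing among the three players of each triple.
\end{proof}

\section{Bounds from Common Information}
\label{sec:lower}

\subsection{One Common Information at a Time}

\begin{proposition}
\label{st:oneCI}
Every $1$-CI-compliant polymatroid realizing $\Gamma_N$ satisfies
\[
\sum_{i\in[N]}f(r_i)+\sum_{j\in[N]}f(c_j)\ge(N-1)^2f(p_o).
\]
\end{proposition}

\begin{proof}
Fix $i,j\ge2$ and put $r=r_i$, $c=c_j$, $e=e_{ij}$, and
\[
C=C_{ij}=\{c_l,e_{il} : 1\le l<j\},\qquad D=D_{ij}=\{r_k,e_{kj} : 1\le k<i\}.
\]
The sets $rce$, $rC$, and $cD$ contain triples, so they are qualified.
The set $CDe$ is contained in $B_{ij}$, so it is forbidden.
Extend the polymatroid by a common information $x$ for the pair $(ce,rC)$.

Since $p_o$ is determined by $rce$ and by $rC$,
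it follows from~\eqref{eq:both}, the chain rule, and~\eqref{eq:ci} that
\[
f(p_o|rx)\le f(ce\lon rC|rx)\le f(ce\lon rC|x)=0.
\]
Since $x$ is determined by $ce$ and by $rC$, inequality~\eqref{eq:both} also gives
\begin{equation}
\label{eq:one1}
f(x|C)\le f(r\lon ce|C).
\end{equation}
Both $x$ and $p_o$ are determined by $cDe$. By using this fact and $f(p_o|rx)=0$,
\begin{align}
f(c\lon re|D)&\ge f(c\lon r|De)\ge f(xp_o\lon r|De)\notag\\
&=f(x|De)+f(p_o|xDe)-f(x|rDe)\ge f(p_o|xDe).\label{eq:one2}
\end{align}
Finally, $f(p_o)=f(p_o|CDe)\le f(x|C)+f(p_o|xDe)$.
Together with~\eqref{eq:one1} and~\eqref{eq:one2}, this gives
\[
f(p_o)\le f(r_i\lon c_je_{ij}|C_{ij})+f(c_j\lon r_ie_{ij}|D_{ij}),
\]
an inequality that no longer involves $x$.
By the chain rule, the first terms on the right add up to at most $f(r_i)$ when $j$ varies,
and the second terms add up to at most $f(c_j)$ when $i$ varies.
The result follows by summing over all $i,j\ge2$.
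\end{proof}

\subsection{Lattice Realizations}

For the iterated structures we need common informations of common informations,
and it is convenient to work in a lattice.
We write $x+y$ for the join and $x\wedge y$ for the meet.
By a \emph{valued lattice} we mean a lattice $\Lat$ with a least element $0$
and a strictly increasing function $f\colon\Lat\to\mathbb{R}$ such that $f(0)=0$ and
\[
f(x+y)+f(x\wedge y)=f(x)+f(y).
\]
Such a lattice satisfies the \emph{modular law}
\[
(x+y)\wedge z=x+(y\wedge z)\quad\text{whenever } x\le z.
\]
Indeed, the right side is below the left side, and $f$ takes the same value on both.
For every $J\in\Lat$, the elements above $J$ form a valued lattice with the function $f-f(J)$.

\begin{definition}
A \emph{lattice realization} of an access structure on $P$ consists of
elements $(V_x)_{x\in P}$ and $S\ne0$ of a valued lattice such that,
with $V_X=\sum_{x\in X}V_x$, we have
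$S\le V_X$ if $X$ is qualified and $S\wedge V_X=0$ if $X$ is forbidden.
The values $f(V_x)$ and $f(S)$ are the \emph{ranks} of the players and of the secret.
\end{definition}

\begin{lemma}
\label{st:lattice}
If a CI-compliant polymatroid realizes $\Gamma$,
then $\Gamma$ has a lattice realization in which every player $x$ has rank $f(x)$
and the secret has rank $f(p_o)$.
\end{lemma}

\begin{proof}
By induction on $k$, every $(k+1)$-CI-compliant polymatroid is $k$-CI-compliant,
and the $k$-CI-compliant rank functions on a given ground set $Q$ form a closed set.
For the second claim, observe that an extension by a common information takes values in $[0,f(Q)]$,
so one can pass to convergent subsequences of extensions.

Let $(Q,f)$ be CI-compliant and take $A,B\subseteq Q$.
Its $k$-CI-compliant extensions by a common information for $(A,B)$
form a non-empty compact set, and these sets decrease with $k$.
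Hence there is such an extension that is CI-compliant.
By repeating this step, we obtain a countable ground set, with $f$ defined on its finite subsets,
in which every pair of finite subsets has a common information.

Order the finite subsets by putting $A\le B$ if $A$ is determined by $B$,
and identify those that determine each other.
Then $f$ is strictly increasing, and the union is a join.
A common information $x_o$ for $(A,B)$ is a meet because,
by~\eqref{eq:both} and~\eqref{eq:ci}, every set determined by both $A$ and $B$ is determined by $x_o$.
The identity $f(x_o)=f(A\lon B)$ shows that this is a valued lattice.
The classes of the players and of $p_o$ provide the realization.
\end{proof}

\subsection{Enlarging the Secret}

Let $\Delta$ be an access structure on a set $P'$.
The access structure $\Gamma_N[\Delta]$ is obtained from $\Gamma_N$
by replacing each of the $2N$ lines by its own copy of $\Delta$.
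Its players are the cells and the pairs $(\ell,y)$, where $\ell$ is a line and $y\in P'$.
A set $X$ \emph{holds} the line $\ell$ if $\{y:(\ell,y)\in X\}$ is qualified in $\Delta$.
The set $X$ is qualified if its cells and the lines it holds form a qualified set of $\Gamma_N$.

\begin{proposition}
\label{st:amplify}
Consider a lattice realization of $\Gamma_N[\Delta]$ whose secret has rank $h$.
Then $\Delta$ has a lattice realization whose secret has rank $N^2h$
and in which every player $y$ has rank at most $\sum_\ell f(V_{(\ell,y)})$.
\end{proposition}

\begin{proof}
For $t=(k,l)\in[N]^2$, let $E_t$ be the element assigned to the cell $e_{kl}$,
and let $A_t$ be the join of the elements assigned to all players in the copies of $\Delta$ for $r_k$ and $c_l$.
Then $S\le A_t+E_t$. Define
\[
J_t=A_t\wedge E_t,\quad
u_t=A_t\wedge(E_t+S),\quad
w_t=E_t\wedge(A_t+S),\quad
U_t=(A_t+S)\wedge(E_t+S).
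\]
By the modular law, $u_t+S=w_t+S=U_t$.
Moreover, $A_t+w_t=(A_t+E_t)\wedge(A_t+S)=A_t+S$, and hence
$u_t+w_t=(A_t+w_t)\wedge(E_t+S)=U_t$.
Since $u_t\wedge w_t=J_t$, we obtain
\begin{equation}
\label{eq:small}
f(u_t)-f(J_t)=f(U_t)-f(w_t)\le h.
\end{equation}

Put $J=\sum_tJ_t$. In the valued lattice of the elements above $J$, take
\[
S'=J+\sum_tu_t
\qquad\text{and}\qquad
V'_y=J+\sum_\ell V_{(\ell,y)}\quad\text{for } y\in P'.
\]
The rank of $V'_y$ is bounded as required, and~\eqref{eq:small} gives
\begin{equation}
\label{eq:Sup}
f(S')-f(J)\le N^2h.
\end{equation}

Let $Y$ be qualified in $\Delta$.
For $t=(k,l)$, let $A_t^Y\le A_t$ be the join of the elements assigned to
the players of $Y$ in the copies for $r_k$ and $c_l$.
Then $S\le A^Y_t+E_t$, and hence
\[
u_t\le A_t\wedge(A_t^Y+E_t)=A_t^Y+J_t\le V'_Y.
\]
Therefore, $S'\le V'_Y$.

Now let $Y$ be forbidden in $\Delta$, and put $O=J+V'_Y$. We claim that
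\begin{equation}
\label{eq:Slow}
f(S'+O)-f(O)\ge N^2h.
\end{equation}
Together with~\eqref{eq:Sup}, the claim implies that $f(S')-f(J)=N^2h$ and $S'\wedge O=J$,
which concludes the proof.

For $i,j\in\{0,\ldots,N\}$, consider the set formed by the cells in $B_{ij}$,
the whole copies of $\Delta$ for the lines in $B_{ij}$, and the players of $Y$ in the other copies.
It is forbidden in $\Gamma_N[\Delta]$.
Let $W_{ij}$ be the join of its elements, so that $W_{ij}\wedge S=0$.
For $t=(k,l)$,
\begin{equation}
\label{eq:GP}
w_t\le E_t\le W_{ij}\ \text{ if $k=i$ or $l=j$,}
\qquad
u_t\le A_t\le W_{ij}\ \text{ otherwise.}
\end{equation}
In both cases $J_t\le W_{ij}$, and hence $O\le W_{ij}$.
By the modular law,
\begin{equation}
\label{eq:slice}
(x+S)\wedge W_{ij}=x\quad\text{whenever } x\le W_{ij}.
\end{equation}

We write $\bar x$ for $x+O$. Clearly, $f(\bar S)=f(O)+h$.
By~\eqref{eq:GP}, each of $\bar u_t$ and $\bar w_t$ is below some $W_{ij}$,
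so $f(\bar U_t)=f(\bar u_t)+h=f(\bar w_t)+h$.
Since $\bar u_t+\bar w_t=\bar U_t$, it follows that $f(\bar u_t\wedge\bar w_t)=f(\bar u_t)-h$.
By~\eqref{eq:small}, this value is at most $f(O)$. Therefore,
\begin{equation}
\label{eq:diamond}
\bar u_t\wedge\bar w_t=O
\qquad\text{and}\qquad
f(\bar U_t)=f(\bar S)+h.
\end{equation}

Fix $t=(i,j)\in[N]^2$. We prove that the meet of $\bar U_t$ with the join of all the other $\bar U_{t'}$ is $\bar S$.
That join equals $R+H$, where
\[
R=\sum_{l\ne j}\bar U_{(i,l)}
\qquad\text{and}\qquad
H=\sum_{k\ne i}\ \sum_{l\in[N]}\bar U_{(k,l)}.
\]
Consider the two elements
\[
M=(W_{i0}\wedge W_{00})+S
\qquad\text{and}\qquad
M'=(W_{ij}\wedge W_{0j})+S.
\]
They have the following three properties.

First, $H\le M$ and $H+\bar U_t\le M'$.
Indeed, by~\eqref{eq:GP}, if $k\ne i$, then $u_{(k,l)}$ is below $W_{i0}$ and $W_{00}$,
and it is also below $W_{ij}$ and $W_{0j}$ when $l\ne j$.
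For every $k$, including $k=i$, the element $w_{(k,j)}$ is below $W_{ij}$ and $W_{0j}$.

Second, $\bar U_t\wedge M=\bar S$.
By~\eqref{eq:GP} and~\eqref{eq:slice}, we have $\bar U_t\wedge W_{i0}=\bar w_t$ and $\bar U_t\wedge W_{00}=\bar u_t$.
So the modular law and~\eqref{eq:diamond} give $\bar U_t\wedge M=(\bar w_t\wedge\bar u_t)+S=\bar S$.

Third, $R\wedge M=R\wedge M'$.
Put $u=\sum_{l\ne j}\bar u_{(i,l)}$ and $w=\sum_{l\ne j}\bar w_{(i,l)}$, so that $R=u+S=w+S$.
By~\eqref{eq:GP} and~\eqref{eq:slice},
\[
R\wedge W_{00}=R\wedge W_{0j}=u
\qquad\text{and}\qquad
R\wedge W_{i0}=R\wedge W_{ij}=w.
\]
Hence both $R\wedge M$ and $R\wedge M'$ are equal to $(u\wedge w)+S$.

By the first and third properties and the modular law,
\[
\bar U_t\wedge(R+H)\le M'\wedge(R+H)=(M'\wedge R)+H=(M\wedge R)+H\le M.
\]
The second property now gives $\bar U_t\wedge(R+H)=\bar S$.

This holds for every $t$.
So, by~\eqref{eq:diamond}, starting from $\bar S$ and joining the elements $\bar U_t$ one by one
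increases $f$ by $h$ at each step.
Their join is $S'+O+S$, and hence
\[
f(S'+O)+h\ge f(S'+O+S)=f(\bar S)+N^2h=f(O)+h+N^2h.
\]
This proves~\eqref{eq:Slow}.
\end{proof}

\section{The Gap between Common Information and General Schemes}
\label{sec:gap}

\begin{theorem}
\label{st:main1}
The cross structure $\Gamma_N$, which has $n=N^2+2N$ players, satisfies
\[
\sigma(\Gamma_N)\le\beta(\Gamma_N)=O(\log n)
\qquad\text{and}\qquad
\frac N2-1\le\gamma_1(\Gamma_N)\le\lambda(\Gamma_N)\le N+O(\log N).
\]
In particular, every linear or homomorphic scheme for $\Gamma_N$ has information ratio $\Omega(\sqrt n)$.
\end{theorem}

\begin{proof}
The upper bounds are those in Corollary~\ref{st:upper}.
By Proposition~\ref{st:oneCI}, some line has rank at least $(N-1)^2/(2N)\ge N/2-1$ times the rank of the secret.
\end{proof}

To increase the gap, we iterate the substitution.
Let $\Gamma_{N,0}$ be the access structure on a single player,
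and put $\Gamma_{N,k}=\Gamma_N[\Gamma_{N,k-1}]$ for $k\ge1$.
The $(2N)^k$ copies of the player of $\Gamma_{N,0}$ are the \emph{leaves} of $\Gamma_{N,k}$.
The number $n_k$ of players satisfies $n_0=1$ and $n_k=N^2+2Nn_{k-1}$, and hence
\begin{equation}
\label{eq:players}
(2N)^k\le n_k\le(N+1)(2N)^k.
\end{equation}

\begin{proposition}
\label{st:iterated}
For all $N\ge2$ and $k\ge1$,
\[
\beta(\Gamma_{N,k})\le\beta(\Gamma_N)^k
\qquad\text{and}\qquad
\gamma(\Gamma_{N,k})\ge(N/2)^k.
\]
\end{proposition}

\begin{proof}
Share the secret bit by a scheme for $\Gamma_N$.
Then share every bit of the share of each line, with independent randomness,
by a scheme for the corresponding copy of $\Gamma_{N,k-1}$.
A qualified set recovers the shares of the lines that it holds, and then the secret.
The shares of any set can be simulated from the shares of its cells and of the lines that it holds,
because its shares in the other copies have a fixed distribution.
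So a forbidden set obtains no information.
Therefore, $\beta(\Gamma_{N,k})\le\beta(\Gamma_N)\,\beta(\Gamma_{N,k-1})$,
and the first inequality follows by induction.

In every lattice realization of $\Gamma_{N,k}$,
the ranks of the leaves add up to at least $N^{2k}$ times the rank of the secret.
This is obvious for $k=0$, and the induction step is Proposition~\ref{st:amplify}.
Since there are $(2N)^k$ leaves, the second inequality follows from Lemma~\ref{st:lattice}.
\end{proof}

\begin{theorem}
\label{st:main2}
For infinitely many values of $n$, there is an explicit access structure $\Gamma$ on $n$ players such that
\[
\sigma(\Gamma)\le\beta(\Gamma)\le2^{O(\sqrt{\log n}\,\log\log n)}=n^{o(1)}
\qquad\text{and}\qquad
\gamma(\Gamma)\ge\frac{n}{2^{O(\sqrt{\log n})}}=n^{1-o(1)}.
\]
\end{theorem}

\begin{proof}
Take $\Gamma=\Gamma_{N,k}$ with $N=2^k$.
By~\eqref{eq:players}, we have $k^2+k\le\log n\le k^2+2k+1$.
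By Corollary~\ref{st:upper} and Proposition~\ref{st:iterated},
$\beta(\Gamma)\le2^{O(k\log k)}$ and $\gamma(\Gamma)\ge2^{k^2-k}\ge n/2^{3k+1}$.
\end{proof}

These theorems compare the two linear programming methods of~\cite{BBFP21,FKMP20}.
The proof of Proposition~\ref{st:oneCI} uses only the polymatroid axioms
and common informations for $(N-1)^2$ pairs of sets of players.
So the program that includes those pairs has optimal value $\Omega(\sqrt n)$ for $\Gamma_N$.
On the other hand, a program whose constraints can be met by every perfect scheme
has optimal value at most $\sigma(\Gamma_N)=O(\log n)$.
This covers any number of applications of the Ahlswede--K\"orner lemma or of the copy lemma,
together with any collection of information inequalities.

\end{document}
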